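\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\bA}{\mathbf A}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Th}{Th}

\title{The amalgamation spectra of stable and simple theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

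\begin{abstract}
Pastori and Spiga showed that the first failure of $n$-uniqueness in a stable theory can occur at any $n\ge3$. We determine all possible failures. Let $U$ be the set of $n\ge2$ at which $n$-uniqueness fails, and $E$ the set of $n\ge2$ at which $(n+1)$-existence fails. A pair $(U,E)$ comes from a stable theory if and only if $U\subseteq E\subseteq\{3,4,\dots\}$ and every maximal interval of $E$ begins at an element of $U$. Each such pair comes from a many-sorted totally categorical theory, and finitely many sorts suffice if $E$ is finite or $U$ is cofinite. We also give the complete answer for simple theories.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a complete simple theory and $B$ a closed set. Definitions are recalled in Section~\ref{s:conv}; for stable $T$, ``closed'' means algebraically closed in $T^{\eq}$. Put
\begin{align*}
U_B(T)&=\{n\ge2:\ n\text{-uniqueness fails over }B\},\\
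E_B(T)&=\{n\ge2:\ (n+1)\text{-existence fails over }B\}.
\end{align*}
We call $(U_B(T),E_B(T))$ the \emph{spectrum of $T$ over $B$}. Taking unions over all $B$ gives the \emph{global spectrum}. We say that $T$ \emph{realizes} $(U,E)$ if its global spectrum and its spectrum over $\cl(\emptyset)$ both equal $(U,E)$.

\subsection*{Previous results}
Extending an example of Hrushovski \cite{PKM}, Pastori and Spiga \cite{PS} constructed for each $n\ge2$ a stable theory whose spectrum over $\acl(\emptyset)$ satisfies $\min U=\min E=n+1$. Goodrick, Kim and Kolesnikov \cite{GKK2} generalized these totally categorical examples to arbitrary finite abelian groups. They also showed that the first failure in any stable theory is witnessed by a polygroupoid. Two general implications are known for simple theories, with all bases allowed:
\begin{itemize}
\item $n$-existence and $n$-uniqueness imply $(n+1)$-existence (Hrushovski \cite{H2}; see the introduction of \cite{GKK1});
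\item for $n\ge3$, $(n-1)$-uniqueness and $(n+1)$-existence imply $n$-uniqueness (Goodrick, Kim and Kolesnikov \cite[Corollary 3.17]{GKK1}).
\end{itemize}
Over a fixed base, $k$-uniqueness for all $k\le n$ implies $(n+1)$-existence. For stable theories this is due to Goodrick and Kolesnikov and appears in \cite{PS}; see also \cite{EKZ} and \cite[Lemma 2.11]{S}. The dependence on the base is studied in \cite{EKZ,Z}.

For stable theories these results describe the first failure. To my knowledge, the possible behaviour beyond it has not been determined.

\subsection*{New results}
Theories may be many-sorted. \emph{Totally categorical} means that the language is countable and there is exactly one model of each infinite cardinality.

\begin{maintheorem}\label{A}
For $U,E\subseteq\{2,3,\dots\}$ the following are equivalent.
\begin{enumerate}
\item $(U,E)$ is the spectrum of a stable theory, either globally or over some closed set.
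\item $(U,E)$ is realized by a stable, totally categorical theory.
\item $U\subseteq E\subseteq\{3,4,\dots\}$, and $n-1\in E$ whenever $n\in E\setminus U$.
\end{enumerate}
If $E$ is finite or $U$ is cofinite, the theory in \textup{(2)} can be taken to have finitely many sorts.
\end{maintheorem}

\begin{maintheorem}\label{B}
Every spectrum $(U,E)$ of a simple theory, global or over a closed set, satisfies:
\begin{enumerate}
\item[(C1)] $2\notin E$;
\item[(C2)] if $n\in E\setminus U$, then $n-1\in E$;
\item[(C3)] if $n\in U\setminus E$, then $\{2,\dots,n\}\subseteq U$.
\end{enumerate}
Conversely, every pair of subsets of $\{2,3,\dots\}$ satisfying \textup{(C1)--(C3)} is realized by a countable supersimple theory.
\end{maintheorem}

Condition (C1) is the independence theorem, and (C2) is Hrushovski's implication, here over a fixed base. What is new is (C3), which strengthens \cite[Corollary 3.17]{GKK1}, and the fact that there are no other constraints. The theorem of \cite{PS} follows from the case $U=E=\{n+1\}$ of Theorem~\ref{A}. Here are some other immediate consequences.

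\begin{corollary}\leavevmode
\begin{enumerate}
\item In a stable theory, $(n+1)$-existence over $B$ implies $n$-uniqueness over $B$, with no hypothesis on lower dimensions.
\item The converse holds for $n\le3$ and fails for every $n\ge4$. For each $n\geq 4$ there is a totally categorical theory with finitely many sorts that has $k$-uniqueness for all $k\ne3$ and fails $k$-existence exactly for $4\le k\le n+1$. With infinitely many sorts, $k$-existence can fail for all $k\ge4$ while $k$-uniqueness fails only for $k=3$.
\item For each $n\ge2$ there is a totally categorical theory with finitely many sorts that has $k$-uniqueness if and only if $k\le n$, and $k$-existence if and only if $k\le n+1$.
\end{enumerate}
\end{corollary}

Infinitely many sorts cannot always be avoided in Theorem~\ref{A}(2). There are continuum many pairs as in (3), but only countably many totally categorical theories with finitely many sorts, up to interdefinability \cite{H1}. We do not determine exactly which pairs need infinitely many sorts.

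We use the definitions of \cite{PS,GKK1,GKK2}, in which each property concerns a single dimension. Some authors use the same words for the conjunction over all $k\le n$, as in \cite{S}. The uniqueness property in \cite[Proposition 1.2]{EKZ} must also be read in that cumulative sense: from $N$-uniqueness alone, the proof there derives the boundary property $B(N)$ only.

\subsection*{Method}
Section~\ref{s:nec} proves the constraints. Sections \ref{s:mod} and \ref{s:th} construct covers of a vector space in which uniqueness and existence are measured by the first and second homology of a Koszul-type complex. Dimension shifting then lets us prescribe where these two groups vanish.

The link between covers and amalgamation is due to Hrushovski \cite{H2}. Describing the kernel of a cover by its dual module is standard \cite{AZ,PS}. The complex is modelled on the one that computes the homology of FI-modules \cite{CE}, although no result on FI-modules is used.

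\section{Conventions}\label{s:conv}

Work in a monster model $\fC$ of a complete simple theory. As in \cite{GKK1}, $\cl$ denotes bounded closure in $\fC^{\mathrm{heq}}$. Stable theories and supersimple theories \cite{BPW} eliminate hyperimaginaries, so for them we use $\acl^{\eq}$ instead. We use basic forking calculus and the independence theorem over closed sets \cite{HKP}. Tuples may be infinite, and $[n]=\{1,\dots,n\}$.

Let $n\ge2$. An \emph{$n$-problem over $B$} is a functor $a$ from the poset of proper subsets of $[n]$ to the category of closed sets and elementary maps. Its transition maps are written $a_{s,t}$. We require that $a(\emptyset)=B$, and that for each nonempty $s$ the images in $a(s)$ of the sets $a(\{i\})$, $i\in s$, are independent over the image of $B$ and have closure $a(s)$.

A \emph{solution} is an extension to all subsets of $[n]$ with the same properties. Equivalently, it is a family of elementary maps $f_s$ defined on $a(s)$, for $s\subsetneq[n]$, such that $f_t\circ a_{s,t}=f_s$ and the sets $f_{\{i\}}(a(\{i\}))$, $i\in[n]$, are independent over $f_\emptyset(B)$. Two solutions $f,f'$ are \emph{isomorphic} if some automorphism $\sigma$ of $\fC$ satisfies $\sigma f_s=f'_s$ for all $s$. Up to isomorphism we may take $f_\emptyset$ to be the identity.

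The theory has \emph{$n$-existence over $B$} if every $n$-problem over $B$ has a solution. It has \emph{$n$-uniqueness over $B$} if every such problem has at most one solution up to isomorphism.

The independence theorem gives $3$-existence over every closed set, which is (C1). Also, $2$-uniqueness over $B$ says that all types over $B$ are stationary, so it holds in stable theories.

For $B$-independent tuples $a_1,\dots,a_n$, write $a_s=(a_i:i\in s)$, and call the sets $\cl(Ba_{[n]\setminus\{i\}})$ their \emph{faces}. Independence gives $\cl(Ba_s)\cap\cl(Ba_t)=\cl(Ba_{s\cap t})$. Comparing two solutions by the map $\bigcup_sf'_sf_s^{-1}$, we see that $n$-uniqueness over $B$ is equivalent to the following statement.
\begin{itemize}
\item[$(*_n)$] Let $\varphi$ be a map on the union of the faces of $B$-independent tuples $a_1,\dots,a_n$. If $\varphi$ is elementary over $B$ on each face and the $\varphi(a_i)$ are $B$-independent, then $\varphi$ is elementary.
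\end{itemize}

\section{The constraints}\label{s:nec}

Throughout this section $T$ is simple and $B$ is closed.

\begin{proposition}\label{C2}
If $T$ has $n$-existence and $n$-uniqueness over $B$, then it has $(n+1)$-existence over $B$.
\end{proposition}

\begin{proof}
Let $a$ be an $(n+1)$-problem over $B$. Let $p:[n+1]\to[n]$ be the identity on $[n]$, with $p(n+1)=n$. Then $s\mapsto a(p^{-1}s)$ is an $n$-problem over $B$; let $(g_s)$ be a solution. Whenever $p(t)\ne[n]$, put
\[
f_t=g_{p(t)}\circ a_{t,\,p^{-1}p(t)}.
\]
These maps commute with the transition maps, and the images of the $n+1$ vertices are independent.

The remaining proper subsets of $[n+1]$ are $[n]$ and $[n-1]\cup\{n+1\}$, and both are maximal. If $t$ is either of them, then $(f_s)_{s\subsetneq t}$ and $(a_{s,t})_{s\subsetneq t}$ are solutions of the same $n$-problem. By $n$-uniqueness there is an elementary map $f_t$ on $a(t)$ with $f_ta_{s,t}=f_s$ for all $s\subsetneq t$. This completes a solution of $a$.
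\end{proof}

The next lemma is standard.

\begin{lemma}\label{stat}
Suppose that $\tp(a/B)$ is stationary, that $C\supseteq B$ is closed, and that $a$ is independent from $C$ over $B$. If $x$ enumerates $\cl(Ca)$, then $\tp(x/C)$ is stationary.
\end{lemma}

\begin{proof}
Let $D\supseteq C$, and let $a^*$ realize the nonforking extension of $\tp(a/B)$ to $D$. Every nonforking extension of $\tp(x/C)$ to $D$ is realized by an enumeration of $\cl(Ca^*)$. So the number of these extensions is bounded independently of $D$.

Suppose $q_0(x,d)$ and $q_1(x,d)$ were distinct nonforking extensions, and take a Morley sequence $(d_i)_{i<\kappa}$ in $\tp(d/C)$. By the independence theorem, for each $\epsilon\in2^\kappa$ the set $\bigcup_iq_{\epsilon(i)}(x,d_i)$ is consistent and does not fork over $C$. For large $\kappa$ this contradicts the bound.
\end{proof}

The case $k=n-1$ of the following theorem, with all bases allowed, is \cite[Corollary 3.17]{GKK1}.

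\begin{theorem}\label{C3}
Suppose that $T$ has $(n+1)$-existence over $B$, and $k$-uniqueness over $B$ for some $k$ with $2\le k\le n$. Then $T$ has $n$-uniqueness over $B$.
\end{theorem}

\begin{proof}
We may assume $k<n$. Write $\ov x=\cl(Bx)$. Independence is over $B$ unless stated otherwise. Let $a_1,\dots,a_n$ and $\varphi$ satisfy the hypotheses of $(*_n)$.

\emph{Step 1: doubling the vertices.} We choose tuples $a'_n,a'_{n-1},\dots,a'_3$ in this order. For $2\le j\le n$ write
\[
C_j=(a_l,a'_l:\ j<l\le n),\qquad X_j=\ov{C_ja_1\dots a_{j-1}}.
\]
For $j\geq 3$, let $a'_j$ realize $\tp(a_j/X_j)$ and be independent from $a_j$ over $X_j$. Inductively $a_j$ is independent from $X_j$, so by transitivity $a'_j$ is independent from $X_ja_j$. Hence the whole family $a_1,\dots,a_n,a'_3,\dots,a'_n$ is independent. Put $a_{n+1}=(a'_3,\dots,a'_n)$.

\emph{Step 2: using existence.} Define an $(n+1)$-problem as follows. To each $s\ne[n]$ assign $\ov{a_s}$, with inclusions as transition maps. To $[n]$ assign $\ov{\varphi(a_1)\dots\varphi(a_n)}$, and let the transition maps into it be the restrictions of $\varphi$. This is a functor because $[n]$ is maximal. Let $(f_s)$ be a solution with $f_\emptyset$ the identity.

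For $i\le n$ put $F_i=\ov{a_{[n+1]\setminus\{i\}}}$. The maps $f_{[n+1]\setminus\{i\}}$, $i\le n$, agree on overlaps. Their union $\psi$ is elementary on each $F_i$, and the tuples $\psi(a_i),\psi(a'_j)$ form an independent family. For $2\le j\le n$ put
\[
D_j=\bigcup_{i\le j}\ov{C_j\,a_{[j]\setminus\{i\}}}.
\]
The $i$th set in this union lies in $F_i$. The set $D_n$ is the domain of $\varphi$, and $\psi=f_{[n]}\circ\varphi$ on $D_n$. It therefore suffices to show that $\psi$ is elementary on $D_n$. We do this by induction on $j$.

\emph{Step 3: starting the induction.} If $k\ge3$, apply $(*_k)$ to the tuples $a_1,\dots,a_{k-1},C_{k-1}$. Their $i$th face lies in $F_i$ for each $i\le k$, and $D_{k-1}$ is the union of their first $k-1$ faces. So $\psi$ is elementary on $D_{k-1}$.

If $k=2$, then $\tp(\ov{C_2a_1}/\ov{C_2})$ is stationary by Lemma~\ref{stat}. The sets $\ov{C_2a_1}$ and $\ov{C_2a_2}$ are independent over $\ov{C_2}$, and the same holds after applying $\psi$. So $\psi$ is elementary on their union $D_2$.

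\emph{Step 4: the inductive step.} Let $3\le j\le n$, and suppose that $\psi$ is elementary on $D_{j-1}$. After composing with an automorphism, we may assume that $\psi$ is the identity on $D_{j-1}$. As $j-1\ge2$, the set $D_{j-1}$ contains $B,C_j,a_1,\dots,a_{j-1}$. Since $\psi$ is elementary on $X_j\subseteq F_j$, it follows that $\psi(X_j)=X_j$.

Let $x$ enumerate $X_j$, and let $d$ enumerate $\bigcup_{i<j}\ov{C_ja_{[j]\setminus\{i\}}}$, so that $xd$ enumerates $D_j$. Choose an automorphism $\tau$ fixing $X_j$ pointwise with $\tau(a_j)=a'_j$, and put $d'=\tau(d)$. Both $d$ and $d'$ lie in $D_{j-1}$, so $\psi$ fixes them. Also $xd'$ lies in $F_j$. Therefore
\[
\psi(xd)=\psi(x)\,d\ \equiv\ \psi(x)\,d'=\psi(xd')\ \equiv\ xd'\ \equiv\ xd,
\]
where the first and last equivalences are given by $\tau$. Thus $\psi$ is elementary on $D_j$.
\end{proof}

\section{Modules with prescribed homology}\label{s:mod}

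This section is purely algebraic. All vector spaces are over $\F=\F_2$, so no signs are needed.

\subsection{Modules and cubes}
Fix a countable vector space $\Lambda$. A \emph{$\Lambda$-space} is a vector space $A$ with a linear map $\pi:A\to\Lambda$. An \emph{embedding} is an injective linear map commuting with $\pi$. Let $\cV$ be a set of representatives of the finite $\Lambda$-spaces; it is countable.

A \emph{module} is a functor $M$ from $\Lambda$-spaces and embeddings to vector spaces that takes directed unions to colimits. It is determined by its restriction to finite spaces. We write $u_*$ for $M(u)$. Modules form an abelian category in which exactness is checked on each space.

For $X\in\cV$, let $P_X(A)=\F[\Emb(X,A)]$ be the vector space with basis the embeddings $X\to A$. By Yoneda's lemma $P_X$ is projective. A module is \emph{finitely generated} if it is a quotient of a finite direct sum of modules $P_X$.

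For $n\ge1$, an \emph{$n$-cube} $\bA$ with \emph{base} $B$ consists of subspaces $A_1,\dots,A_n$ of a $\Lambda$-space, all containing the subspace $B$, such that the sum of the $A_i/B$ is direct. Put $A_s=B+\sum_{i\in s}A_i$. Then $A_s\cap A_t=A_{s\cap t}$. Define a chain complex by
\[
K_i(\bA;M)=\bigoplus_{s\subseteq[n],\ |s|=n-i}M(A_s).
\]
On the summand $M(A_s)$, the differential is the sum of the maps to $M(A_{s\cup\{j\}})$, $j\notin s$, induced by inclusion. The homology $H_i(\bA;M)$ vanishes unless $0\le i\le n$. A short exact sequence of modules gives a long exact sequence in homology.

Call $M$ \emph{admissible} if $M(X)$ is countable for each $X\in\cV$ and $H_1(\bA;M)=0$ for all $1$-cubes and $2$-cubes. The vanishing says that embeddings induce injections and that
\begin{equation}\label{inter}
M(A)\cap M(A')=M(A\cap A')\quad\text{inside }M(A+A').
\end{equation}
An admissible module has \emph{pattern} $(U,E)$ if, for every $n\ge2$,
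\begin{itemize}
\item $n\in U$ if and only if $H_1(\bA;M)\ne0$ for some $n$-cube $\bA$,
\item $n\in E$ if and only if $H_2(\bA;M)\ne0$ for some $(n+1)$-cube $\bA$,
\end{itemize}
and in each case the cube can be chosen finite and with base $0$.

For a subspace $L\le\Lambda$, let $I_L$ be the quotient of the constant module $\F$ given by
\[
I_L(A)=\begin{cases}\F&\text{if }\pi(A)\subseteq L,\\0&\text{otherwise.}\end{cases}
\]

We use the following elementary fact.
\begin{itemize}
\item[$(\dagger)$] For finite sets $r\subseteq t$, the complex with basis $\{s:r\subseteq s\subseteq t\}$ and differential $s\mapsto\sum_{j\in t\setminus s}(s\cup\{j\})$ is exact unless $r=t$.
\end{itemize}
Indeed, it is a tensor product of $|t\setminus r|$ copies of the exact complex $\F\xrightarrow{1}\F$.

\begin{lemma}\label{acyc}
Let $\bA$ be an $n$-cube.
\begin{enumerate}
\item If $P$ is finitely generated and projective, then $H_i(\bA;P)=0$ for $i>0$.
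\item $H_i(\bA;I_L)=0$ for $i<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to treat $P=P_X$. For each embedding $f:X\to A_{[n]}$ there is a least $r$ with $f(X)\subseteq A_r$. The complex is the direct sum, over all $f$, of the complexes $(\dagger)$ for $r\subseteq[n]$. Each of these is exact or concentrated in degree $0$.

(2) If $\pi(B)\not\subseteq L$, the complex is zero. Otherwise it is the complex $(\dagger)$ for $\emptyset\subseteq\{j:\pi(A_j)\subseteq L\}$, which is exact or concentrated in degree $n$.
\end{proof}

\subsection{Resolutions}
Say that a module is \emph{of finite type} if it has a resolution, possibly of infinite length, by finitely generated projective modules.

\begin{lemma}\label{ft}
Suppose that $\Lambda$ is finite.
\begin{enumerate}
\item The modules $I_L$ and $A\mapsto I_L(A)\otimes\F[A]$ are of finite type. Here $\F[A]$ has the set $A$ as a basis.
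\item The kernel of a surjection between modules of finite type is of finite type.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $O(A)=\{v\in A:\pi(v)\notin L\}$, and consider
\[
\cdots\to\F[O(A)^2]\to\F[O(A)]\to\F\to I_L(A)\to0,
\]
where a tuple is sent to the sum of the tuples obtained by deleting one coordinate. This sequence is natural in $A$. It is clearly exact if $O(A)=\emptyset$. Otherwise $I_L(A)=0$, and prefixing a fixed element of $O(A)$ is a contracting homotopy.

Sort $q$-tuples according to their linear relations and their images under $\pi$. This expresses $A\mapsto\F[O(A)^q]$ as a finite direct sum of modules $P_X$. The same holds for $A\mapsto\F[O(A)^q\times A]$, so tensoring the sequence with $\F[A]$ proves the second assertion.

(2) Lift the surjection to a map of resolutions by finitely generated projectives, and let $C$ be the mapping cone. Its only homology is the kernel, in degree $1$. In particular $C_1\to C_0$ is onto, so it splits, and its kernel $C_1'$ is finitely generated and projective. Then $\cdots\to C_3\to C_2\to C'_1$ is the required resolution.
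\end{proof}

\begin{lemma}\label{shift}
Let $N$ be of finite type and let $m\ge3$. There is a finitely generated admissible module $M$ such that, for every cube $\bA$,
\[
H_1(\bA;M)\cong H_m(\bA;N),\qquad H_2(\bA;M)\cong H_{m+1}(\bA;N).
\]
\end{lemma}

\begin{proof}
Break a resolution into exact sequences $0\to N_{q+1}\to P_q\to N_q\to0$, with $N_0=N$ and each $P_q$ finitely generated and projective. By Lemma~\ref{acyc}(1), $H_i(\bA;N_{q+1})\cong H_{i+1}(\bA;N_q)$ for $i\ge1$. Take $M=N_{m-1}$. It is finitely generated, so each $M(X)$ is finite. It is admissible because $H_m$ vanishes on $1$-cubes and $2$-cubes.
\end{proof}

\subsection{The two building blocks}
The first block separates existence from uniqueness.

\begin{proposition}\label{block}
Let $3\le m\le l$ and $\Lambda=\F^{l+1}$. There is a finitely generated admissible module with pattern $(\{m\},\{m,m+1,\dots,l\})$.
\end{proposition}

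\begin{proof}
Let $\cL$ be the set of linear hyperplanes of $\Lambda$, and put $\cL(A)=\{L\in\cL:\pi(A)\subseteq L\}$. Let $J^p(A)$ be the space of $\F$-valued functions on the $p$-element subsets of $\cL(A)$. Embeddings act by restriction of functions, so
\[
J^p=\bigoplus_{\sigma\subseteq\cL,\ |\sigma|=p}I_{\bigcap\sigma},\qquad\text{where }\textstyle\bigcap\emptyset=\Lambda.
\]
Define $\delta:J^p\to J^{p+1}$ by $(\delta\xi)(\sigma)=\sum_{L\in\sigma}\xi(\sigma\setminus\{L\})$, and let $Z^p\subseteq J^p$ be its kernel.

By $(\dagger)$, the complex $J^\bullet(A)$ is exact if $\pi(A)\ne\Lambda$. If $\pi(A)=\Lambda$, it consists of $\F$ in degree $0$. So we have exact sequences
\begin{equation}\label{ses}
0\to Z^p\to J^p\to Z^{p+1}\to0\qquad(p\ge0),
\end{equation}
and $Z^0$ is the submodule of the constant module with $Z^0(A)=\F$ if $\pi(A)=\Lambda$, and $Z^0(A)=0$ otherwise. Since $Z^p=0$ for $p>|\cL|$, Lemma~\ref{ft} and downward induction show that every $Z^p$ is of finite type.

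Put $N=Z^{m+1}$. We compute its homology on an $n$-cube $\bA$.

\emph{Degrees $i>n$.} The homology is zero.

\emph{Degree $i=n$.} We have $N(0)\ne0$: since $|\cL|\ge m+1$, the coboundary of the indicator function of an $m$-subset of $\cL$ is nonzero. Take a finite cube with base $0$ and $\pi(A_j)=\Lambda$ for every $j$. Then every $N(A_j)$ is zero, so $H_n(\bA;N)=N(0)\ne0$.

\emph{Degrees $i<n$.} By Lemma~\ref{acyc}(2) and \eqref{ses}, $H_i(\bA;Z^{p+1})\cong H_{i-1}(\bA;Z^p)$. Hence
\[
H_i(\bA;N)\cong H_{i-m-1}(\bA;Z^0).
\]

In particular $H_m(\bA;N)=0$ when $n>m$. So $H_m(\bA;N)$ is nonzero for some $n$-cube exactly when $n=m$.

Next, $H_{m+1}(\bA;N)$ is zero for $n\le m$ and is nonzero for a suitable cube with $n=m+1$. For $n>m+1$ it is $H_0(\bA;Z^0)$, which is nonzero exactly when
\[
\pi(A_{[n]})=\Lambda\quad\text{and}\quad\pi(A_{[n]\setminus\{j\}})\ne\Lambda\ \text{ for all }j.
\]
This condition forces the chain $\pi(A_\emptyset)\subseteq\pi(A_{[1]})\subseteq\dots\subseteq\pi(A_{[n]})$ to be strictly increasing, so $n\le l+1$. Conversely, if $n\le l+1$, write $\Lambda$ as a direct sum of $n$ nonzero subspaces and take $\pi$ to be the identity. This gives a cube with base $0$ that satisfies the condition.

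Thus $H_{m+1}(\bA;N)$ is nonzero for some $n$-cube exactly when $m+1\le n\le l+1$. All our witnesses are finite with base $0$, so Lemma~\ref{shift} finishes the proof.
\end{proof}

The second block is needed only to keep the number of sorts finite when $U$ is cofinite.

\begin{proposition}\label{tail}
Let $m\ge3$ and $\Lambda=\F$. There is a finitely generated admissible module with pattern $U=E=\{m,m+1,\dots\}$.
\end{proposition}

\begin{proof}
Let $N(A)=I_0(A)\otimes\F[A]$, which is of finite type by Lemma~\ref{ft}. By Lemma~\ref{shift}, it suffices to find, for all $n\ge i\ge1$, a finite $n$-cube with base $0$ and $H_i(\bA;N)\ne0$.

Let $A_j=\F e_j$, where $e_1,\dots,e_n$ are linearly independent, $\pi(e_j)=1$ for $j\le i$, and $\pi(e_j)=0$ for $j>i$. Put $t=\{i+1,\dots,n\}$. Then $N(A_s)=0$ unless $s\subseteq t$, so
\[
H_i(\bA;N)=\F[A_t]\Big/\sum_{j\in t}\F[A_{t\setminus\{j\}}].
\]
The basis element indexed by the vector $\sum_{j\in t}e_j$ is nonzero in this quotient.
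\end{proof}

\begin{proposition}\label{allpatterns}
Every pair $(U,E)$ satisfying condition \textup{(3)} of Theorem~\ref{A} is the pattern of an admissible module $M$ for some $\Lambda$. If $E$ is finite or $U$ is cofinite, we can take $\Lambda$ finite and $M$ finitely generated.
\end{proposition}

\begin{proof}
Given a linear surjection $\rho:\Lambda\to\Lambda'$ and a module $M'$ for $\Lambda'$, define its pullback by $(A,\pi)\mapsto M'(A,\rho\pi)$. Pullback preserves admissibility and patterns, because every cube for $\Lambda'$ lifts along a linear section of $\rho$. For finite $\Lambda$ it also preserves finite generation: the pullback of $P_X$ is the direct sum of the modules $P_{X'}$, where $X'$ ranges over the lifts of $X$ to a $\Lambda$-space. A countable direct sum of admissible modules is admissible, and its pattern is the coordinatewise union of their patterns.

For $l\in E$, descend from $l$ using condition (3) to find $m(l)\in U$ with $m(l)\le l$ and $\{m(l),\dots,l\}\subseteq E$. Take $m(l)=l$ when $l\in U$. Then $(U,E)$ is the union of the pairs $(\{m(l)\},\{m(l),\dots,l\})$, $l\in E$. Pull the corresponding modules of Proposition~\ref{block} back to a common $\Lambda$ and take their direct sum.

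If $E$ is finite, there are finitely many summands. If $U\supseteq\{m,m+1,\dots\}$, use only the summands with $l<m$, together with the module of Proposition~\ref{tail}. In both cases $\Lambda$ can be taken finite.
\end{proof}

\section{From modules to theories}\label{s:th}

Fix an admissible module $M$.

\subsection{The structures}
For a $\Lambda$-space $A$ we define a structure $\wh A$ in a countable language. It has \emph{vector sorts} $\pi^{-1}(\lambda)$ for $\lambda\in\Lambda$, with the addition maps between them. For each $X\in\cV$ and $x\in M(X)$ it has a further sort
\[
S_{X,x}=\{(f,x,\epsilon):\ f\in\Emb(X,A),\ \epsilon\in\F\}.
\]
These sorts carry:
\begin{itemize}
\item the evaluation maps $(f,x,\epsilon)\mapsto f(v)$, for $v\in X$;
\item the flip $(f,x,\epsilon)\mapsto(f,x,\epsilon+1)$;
\item the graph of the fibrewise addition $(f,x,\epsilon)+(f,y,\eta)=(f,x+y,\epsilon+\eta)$;
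\item for each embedding $u:X\to Y$ in $\cV$ and each $x\in M(X)$, the restriction map $S_{Y,u_*x}\to S_{X,x}$ given by $(f,u_*x,\epsilon)\mapsto(fu,x,\epsilon)$.
\end{itemize}
The coordinate $\epsilon$ is not part of the language.

Given an embedding $h:A\to A'$ and a linear functional $g\in M(A)^*$, define $[h,g]:\wh A\to\wh{A'}$ to be $h$ on the vector sorts and
\[
(f,x,\epsilon)\mapsto(hf,\ x,\ \epsilon+g(f_*x))
\]
on the other sorts. These maps compose by the rule
\begin{equation}\label{comp}
[h',g']\circ[h,g]=[h'h,\ g+g'h_*].
\end{equation}

\begin{lemma}\label{iso}
The isomorphisms $\wh A\to\wh{A'}$ are exactly the maps $[h,g]$ with $h$ an isomorphism. The pair $(h,g)$ is determined by the map.
\end{lemma}

\begin{proof}
A bijection preserving vector addition, evaluations and flips is given by an isomorphism $h$ of $\Lambda$-spaces and a rule $(f,x,\epsilon)\mapsto(hf,x,\epsilon+\gamma(f,x))$. It preserves the remaining structure exactly when $\gamma(f,x)$ is additive in $x$ and $\gamma(f,u_*x)=\gamma(fu,x)$. Such a $\gamma$ is the same thing as a linear functional on $\varinjlim_{f:X\to A}M(X)=M(A)$.
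\end{proof}

Let $T_M=\Th(\wh W)$, where $W$ is a countable $\Lambda$-space with $\pi$ surjective and $\ker\pi$ infinite.

\begin{proposition}\label{cat}
The theory $T_M$ is $\omega$-stable and totally categorical. Up to isomorphism, its models are the structures $\wh{W'}$ with $\pi:W'\to\Lambda$ surjective and of infinite kernel. If $\Lambda$ is finite and $M$ is finitely generated, then $T_M$ is obtained by adding imaginary sorts to a totally categorical theory with finitely many sorts.
\end{proposition}

\begin{proof}
Since $W\cong\ker\pi\oplus\Lambda$, the structure $\wh W$ is interpretable in the vector space $\ker\pi$. So it is $\omega$-stable.

Let $\mathcal N\models T_M$. Its vector sorts form a $\Lambda$-space $W'$ with $\pi$ surjective and of infinite kernel. The theory says that the evaluations make $S_{X,x}$ a double cover of $\Emb(X,W')$, and that the flip exchanges the two points of each fibre. It also says that addition and restriction act between the prescribed fibres and commute with the flip in each argument.

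We seek a point $z(f,x)$ in each fibre such that
\[
z(f,x)+z(f,y)=z(f,x+y),\qquad z(f,u_*x)\text{ restricts to }z(fu,x).
\]
Any finitely many of these conditions involve only embeddings into one finite subspace $Y\le W'$. Their solvability over every copy of $Y$ is a first-order sentence, and it holds in $\wh W$ by taking $\epsilon=0$ throughout. By compactness of the product of the fibres, all the conditions can be met at once. Sending $(f,x,0)$ to $z(f,x)$, and $(f,x,1)$ to its flip, gives $\wh{W'}\cong\mathcal N$.

Now $W'$ is determined up to isomorphism by $\dim\ker\pi=|\mathcal N|$. Since $T_M$ has models in all infinite cardinalities, this proves total categoricity and the description of the models.

Finally, suppose that $\Lambda$ is finite and that $x_i\in M(X_i)$, $i\le r$, generate $M$. Keep the vector sorts and the sorts $S_{X_i,x_i}$, with their full induced structure. A nonzero $y\in M(Y)$ is a nonempty finite sum $\sum_j(u_j)_*x_{i_j}$. Given $f\in\Emb(Y,W)$ and points $z_j\in S_{X_{i_j},x_{i_j}}$ over $fu_j$, lift each $z_j$ uniquely along the restriction map to a point over $f$, and add the lifts. This is a $0$-definable surjection onto $S_{Y,y}$ from a $0$-definable set in the retained sorts. The sort $S_{Y,0}$ is $0$-definably two copies of $\Emb(Y,W)$, since each fibre has a unique $z$ with $z+z=z$.

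So every sort is an imaginary sort of the retained structure. Each model of the theory of that structure expands to a model of $T_M$ of the same cardinality, and therefore that theory is totally categorical too.
\end{proof}

\subsection{Closed sets and independence}
From now on $\wh W$ is the monster model of $T_M$, and $A,A',B,\dots$ are small subspaces of $W$.

Every small $\Lambda$-space embeds in $W$. Moreover, every isomorphism $A\to A'$ of $\Lambda$-spaces extends to an automorphism of $W$. To see this, choose $R\le W$ mapping isomorphically onto a complement of $\pi(A)=\pi(A')$ in $\Lambda$. Then $W=A\oplus R\oplus K=A'\oplus R\oplus K'$ for subspaces $K,K'\le\ker\pi$ of the same dimension.

\begin{lemma}\label{geom}\leavevmode
\begin{enumerate}
\item The algebraic closure of $A$ in $\wh W$ is $\wh A$. The elementary maps $\wh A\to\wh W$ are exactly the maps $[h,g]$, where $h:A\to W$ is an embedding and $g\in M(A)^*$.
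\item Let $A\cap A'=B$. Suppose that $[h,g]$ and $[h',g']$ are defined on $\wh A$ and $\wh{A'}$, agree on $\wh B$, and satisfy $hA\cap h'A'=hB$. Then their union is elementary.
\item The closed subsets of $\wh W^{\eq}$ are exactly the sets $\dcl^{\eq}(\wh A)$.
\item If $B\le A,A'$, then $\wh A$ and $\wh{A'}$ are independent over $\wh B$ if and only if $A\cap A'=B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An embedding $h$ extends to an automorphism of $W$. A functional $g$ extends to $M(W)$, because $M(A)\to M(W)$ is injective. So $[h,g]$ extends to an automorphism of $\wh W$ and is elementary.

Each element of $\wh A$ lies in an $A$-definable set of size at most two. An element outside $\wh A$ either is a vector outside $A$ or has such a vector as an evaluation, and that vector has infinitely many conjugates over $A$. So $\wh A$ is the algebraic closure of $A$. An elementary map on $\wh A$ with vector part $h$ therefore has image $\wh{hA}$, and Lemma~\ref{iso} applies.

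(2) The maps $h$ and $h'$ combine to an embedding of $A+A'$. By \eqref{inter}, $g$ and $g'$ agree on $M(A)\cap M(A')$, so they have a common extension to $M(A+A')$. Now apply (1).

(3) Let $e$ be an imaginary. Write $e=\theta(c)$, where $\theta$ is a $0$-definable function and $c$ enumerates $\wh A$ for some finite $A$. Put $B=\acl^{\eq}(e)\cap W$. By (1), $B\le A$ and $\wh B\subseteq\acl^{\eq}(e)$. We claim that $e\in\dcl^{\eq}(\wh B)$.

Let $c'$ be an independent copy of $c$ over $\acl^{\eq}(e)$. Then $\theta(c')=\theta(c)$, and the vector parts of $c$ and $c'$ meet exactly in $B$. Suppose $c_1,c_2$ realize $\tp(c/\wh B)$ and their vector parts meet exactly in $B$. By (2), $c_1c_2\equiv cc'$, so $\theta(c_1)=\theta(c_2)$. Given any two realizations of $\tp(c/\wh B)$, we can compare both in this way with a third one that is independent from them over $\wh B$. So $\theta$ is constant on this type, which proves the claim.

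It follows that a closed set $D$ equals $\dcl^{\eq}(\wh{D\cap W})$. Applying this to $D=\acl^{\eq}(A)$, whose vector part is $A$ by (1), shows that $\dcl^{\eq}(\wh A)$ is closed.

(4) Independence implies $A\cap A'\subseteq\acl^{\eq}(\wh B)\cap W=B$. Conversely, suppose $A\cap A'=B$. Take a conjugate of $\wh A$ over $\wh B$ that is independent from $\wh{A'}$ over $\wh B$. By (2), it has the same type over $\wh{A'}$ as $\wh A$.
\end{proof}

We may therefore identify closed sets with the structures $\wh A$, and the elementary maps between them with the maps $[h,g]$. Under this identification, independent families of closed sets over $\wh B$ are the cubes with base $B$.

\subsection{Amalgamation and homology}

\begin{theorem}\label{dict}
Let $n\ge2$, and let $B\le W$ be small.
\begin{enumerate}
\item $T_M$ has $n$-uniqueness over $\wh B$ if and only if $H_1(\bA;M)=0$ for every small $n$-cube $\bA$ in $W$ with base $B$.
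\item $T_M$ has $n$-existence over $\wh B$ if and only if $H_2(\bA;M)=0$ for every such cube.
\end{enumerate}
Consequently, if $M$ has pattern $(U,E)$, then $T_M$ realizes $(U,E)$.
\end{theorem}

\begin{proof}
Given a cube $\bA$, put $G_s=M(A_s)^*$. For $s\subseteq t$ and $g\in G_t$, write $g|_s$ for the restriction of $g$ to $M(A_s)$. Put $t_i=[n]\setminus\{i\}$ and $t_{ij}=[n]\setminus\{i,j\}$, and define $t_{ijk}$ similarly. The dual of $K_\bullet(\bA;M)$ is the complex
\[
G_{[n]}\xrightarrow{\ \delta\ }\prod_iG_{t_i}\xrightarrow{\ \delta\ }\prod_{i<j}G_{t_{ij}}\xrightarrow{\ \delta\ }\prod_{i<j<k}G_{t_{ijk}}\longrightarrow\cdots,
\]
whose differentials are sums of restrictions. Its cohomology in degree $p$ is $H_p(\bA;M)^*$.

\emph{Normal form of a problem.} Let $a$ be an $n$-problem over $\wh B$, with $a(s)=\wh{V_s}$. By Lemma~\ref{geom}, the vector parts of the transition maps make $V_s$ the direct sum of the $V_{\{i\}}$, $i\in s$, amalgamated over $B$. Choose a cube $\bA$ in $W$ with base $B$ and isomorphisms $V_{\{i\}}\to A_i$ over $B$. These induce isomorphisms $h_s:V_s\to A_s$ that turn the vector parts of all transition maps into inclusions.

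Transporting $a$ along the maps $[h_s,0]$, we may assume that
\[
a(s)=\wh{A_s},\qquad a_{s,t}=[\mathrm{incl},g_{s,t}]\quad\text{with }g_{s,t}\in G_s.
\]
By \eqref{comp}, functoriality says that
\begin{equation}\label{func}
g_{s,u}=g_{s,t}+g_{t,u}|_s\qquad(s\subseteq t\subseteq u\subsetneq[n]).
\end{equation}
Conversely, any cube together with a family satisfying \eqref{func} defines a problem.

\emph{The cocycle of a problem.} For $i\ne j$ put
\[
c_{ij}=g_{t_{ij},t_i}+g_{t_{ij},t_j}\in G_{t_{ij}}.
\]
For $s=t_{ijk}$, equation \eqref{func} gives $c_{ij}|_s=g_{s,t_i}+g_{s,t_j}$. Summing over the three pairs shows that $\delta c=0$.

Every $2$-cocycle $c$ arises in this way. Indeed, set $c_{ii}=0$ and $c_{ji}=c_{ij}$, choose an index $i(s)\notin s$ for each $s\subsetneq[n]$, and put $g_{s,t}=c_{i(s)i(t)}|_s$. Then \eqref{func} is the cocycle identity. Since $i(t_i)=i$ and $i(t_{ij})\in\{i,j\}$, the cocycle of this problem is $c$.

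\emph{Solutions.} By independence, the vector parts of a solution combine to an embedding $A_{[n]}\to W$. After composing with an automorphism, we may assume that this embedding is the inclusion. Call such a solution \emph{normalized}.

A normalized solution is determined by its maps $f_{t_i}=[\mathrm{incl},x_i]$, where $x_i\in G_{t_i}$. A family of such maps defines a solution exactly when $f_{t_i}a_{t_{ij},t_i}=f_{t_j}a_{t_{ij},t_j}$ for all $i\ne j$, since compatibility on smaller sets then follows from functoriality. By \eqref{comp}, this condition is
\[
\delta x=c.
\]
Thus every problem on $\bA$ has a solution if and only if every $2$-cocycle is a coboundary. This proves (2).

An isomorphism between two normalized solutions fixes $A_{[n]}$ pointwise, so it acts on $\wh{A_{[n]}}$ as $[\mathrm{id},y]$ for some $y\in G_{[n]}$. All such maps are elementary. Hence normalized solutions $x$ and $x'$ are isomorphic exactly when $x'=x+\delta y$ for some $y$. So the isomorphism classes of solutions of a solvable problem are in bijection with $H_1(\bA;M)^*$. Every cube carries a solvable problem, namely the one with all $g_{s,t}=0$. This proves (1).

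The last assertion follows because $\wh 0$ corresponds to $\acl^{\eq}(\emptyset)$ and every finite cube embeds in $W$.
\end{proof}

\section{Proofs of the main theorems}

\subsection*{Necessity}
Over a fixed closed set, (C1) is the independence theorem, (C2) is Proposition~\ref{C2}, and (C3) is Theorem~\ref{C3}. Each condition is preserved by coordinatewise unions of pairs, so the global spectrum satisfies them as well.

For a stable theory $2\notin U$, so (C3) gives $U\subseteq E$. Together with (C1) and (C2), this proves (1)$\Rightarrow$(3) in Theorem~\ref{A}.

\subsection*{Realization by stable theories}
Given $(U,E)$ as in Theorem~\ref{A}(3), take the module $M$ from Proposition~\ref{allpatterns}. By Theorem~\ref{dict}, $T_M$ realizes $(U,E)$. By Proposition~\ref{cat}, it is $\omega$-stable and totally categorical.

Spectra depend only on $T^{\eq}$, so the last parts of Propositions \ref{allpatterns} and \ref{cat} give the statement about finitely many sorts. As (2)$\Rightarrow$(1) is trivial, Theorem~\ref{A} is proved. \qed

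\subsection*{Realization by simple theories}
For $k\ge2$, let $R_k$ be the theory of the random $k$-uniform hypergraph. We use its standard properties. It is supersimple, has quantifier elimination and trivial algebraic closure, and independence is disjointness outside the base. It also has weak elimination of imaginaries (see \cite{C}).

So an $n$-problem for $R_k$ amounts to a set $B\sqcup A_1\sqcup\dots\sqcup A_n$ with a hypergraph structure prescribed on those $k$-subsets that miss some $A_i$. Its solutions, up to isomorphism, are the arbitrary choices on the $k$-subsets that meet every $A_i$. Such subsets can exist exactly when $n\le k$. Hence $R_k$ realizes $(\{2,\dots,k\},\emptyset)$.

\begin{lemma}\label{union}
Suppose that countably many supersimple theories $T_i$ realize pairs $(U_i,E_i)$. Then their disjoint union, on disjoint sets of sorts, is supersimple and realizes $(\bigcup U_i,\bigcup E_i)$.
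\end{lemma}

\begin{proof}
Every formula of the union is equivalent to a Boolean combination of formulas of the components. So types and forking are computed componentwise, and the union is supersimple.

Let $e$ be the code of a definable set $X$ involving two components. Then $X$ is a finite union of rectangles, so it has finitely many distinct fibres $Y_j$ over the first component. Let $X_j$ be the set of points with fibre $Y_j$. The codes of the sets $X_j$ and $Y_j$ are imaginaries of the components. They are algebraic over $e$, and $e$ is definable over them. Induction gives the same conclusion for any finite number of components.

Thus a closed set of the union is the definable closure of a family of closed sets, one from each component. Problems, solutions and isomorphisms of solutions are then given componentwise. Every component has a solvable problem over every base, namely the constant one. So existence or uniqueness fails in the union exactly when it fails in some component.
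\end{proof}

Now let $(U,E)$ satisfy (C1)--(C3). The pair $(U\cap E,E)$ satisfies condition (3) of Theorem~\ref{A}, so it is realized by an $\omega$-stable theory $T_M$. By (C3),
\[
U=(U\cap E)\ \cup\bigcup_{k\in U\setminus E}\{2,\dots,k\}.
\]
By Lemma~\ref{union}, the disjoint union of $T_M$ and the theories $R_k$, $k\in U\setminus E$, realizes $(U,E)$. This proves Theorem~\ref{B}. \qed

\end{document}
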